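\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\co}{{\cal O}}
\newcommand{\cg}{{\cal G}}
\newcommand{\zk}{Z_K}
\newcommand{\heading}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\pt}[1]{\medskip\noindent #1\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Which Seifert Links Determine the Geometric Genus\\
of a Gorenstein Surface Singularity?}

\heading{1.\ Introduction.}

Consider a complex normal surface singularity $(X,p)$, a good resolution
$\pi:M\to X$, and the exceptional curve $A=\cup_iA_i$. The oriented link and the
minimal good resolution graph carry the same information \cite{Neu}. The geometric
genus $p_g=h^1(\co_M)$, in general, depends on the analytic structure as well.

Artin \cite{Ar} and Laufer \cite{La} computed $p_g$ and the Hilbert--Samuel function
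from the graph for rational and for minimally elliptic singularities. N\'emethi
\cite{N1} did the same for elliptic Gorenstein singularities whose link is a rational
homology sphere (see also \cite{Ok}), and proposed to continue this program for other
Gorenstein germs with such links. The expectation that $p_g$ is then always
topological became known as the geometric genus conjecture. N\'emethi and Nicolaescu
\cite{NN} suggested a formula in terms of the Seiberg--Witten invariant.

Luengo, Melle and N\'emethi \cite{LMN} disproved both conjectures, using particular
superisolated singularities and their covers. This leaves the question {\em for which
links} the program works. The test case singled out in \cite{LMN} is that of
star-shaped graphs, that is, of Seifert links. For these, Pinkham \cite{Pi} computed
$p_g$ of the weighted homogeneous structure. Tomari and Watanabe \cite{TW} showed that
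his number is an upper bound for all analytic structures, and studied when a
Gorenstein germ attains it.

\medskip

{\em In this paper we answer the question for Gorenstein singularities on all Seifert
rational homology spheres. We also show that the program fails on the link of every
hypersurface singularity of multiplicity at least five.}

\medskip

Let $\Gamma$ be a numerically Gorenstein star-shaped graph. Suppose that its central
curve $A_0$ is rational, $A_0^2=-b_0$, and that its legs have Seifert invariants
$(\alpha_i,\omega_i)$. Let $\zk$ be the canonical cycle, and put
$$N_j=jb_0-\sum_i\Big\lceil \frac{j\omega_i}{\alpha_i}\Big\rceil\qquad (j\geq 0).$$
From these integers we form
$$h_j=\max(0,N_j+1),\qquad \tau=\min\{j>0: h_j>0\},$$
$$a=m_{A_0}(\zk)-1,\qquad P=\sum_{j=0}^a h_j.$$
Then $P$ is Pinkham's number. The decisive condition is
$$(*)\hspace{1cm}\mbox{for $0<j<a-\tau$:}\qquad
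h_j=1\ \mbox{if}\ \tau\mid j,\qquad h_j=0\ \mbox{otherwise}.\hspace{1cm}$$

\pt{{\bf Theorem A.}} {\em All Gorenstein singularities with graph $\Gamma$ have the
same geometric genus if and only if $(*)$ holds. In that case $p_g=P$. Otherwise
$\Gamma$ supports Gorenstein singularities with $p_g=P$ and with $p_g<P$.}

\medskip\noindent
For integral homology spheres the condition can be solved completely.

\pt{{\bf Theorem B.}} {\em The Seifert homology spheres
$\Sigma(\alpha_1,\ldots,\alpha_n)$, $n\geq3$, which determine the geometric genus of a
Gorenstein singularity are the $\Sigma(2,3,r)$ and the following eleven:
$$\Sigma(2,5,r),\ r=7,9,11,13,17,19;\qquad \Sigma(2,7,9);$$
$$\Sigma(3,4,r),\ r=5,7,11;\qquad \Sigma(3,5,7).$$
A Gorenstein singularity with any of these links is a semi-quasihomogeneous
hypersurface with Brieskorn principal part. In particular its Hilbert--Samuel function
is topological too.}

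\medskip\noindent
Both implications of Theorem A come from more general results. A tree of rational
curves is {\em almost rational} \cite{N2} if it becomes a rational graph when the
self-intersection of one curve $A_0$ is lowered sufficiently. Star-shaped and elliptic
trees are almost rational. For these graphs the integers $N_j$ are defined in (2.5),
and so $(*)$ and $P$ make sense.

\pt{{\bf Theorem C.}} {\em A Gorenstein singularity whose graph is almost rational and
satisfies $(*)$ has $p_g=P$.}

\medskip\noindent
Elliptic graphs satisfy $(*)$, see (3.3). Hence Theorem C gives a short new proof that
$p_g$ is topological in the situation of \cite{N1}. It also applies to graphs of
arbitrarily large arithmetic genus (5.3). The result in the opposite direction needs
no assumption on the link.

\pt{{\bf Theorem D.}} {\em Let $(X,p)$ be Gorenstein. Suppose that, on some good
resolution, there are an exceptional curve $A_0$ and functions $f,g\in\co_{X,p}$ with
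$${\rm ord}_{A_0}(df\wedge dg)\leq m_{A_0}(\zk)-2.$$
Then there is a Gorenstein singularity with the same graph and strictly smaller
geometric genus.}

\pt{{\bf Corollary E.}} {\em Let $(X,p)$ be an isolated complete intersection defined
by equations of orders $d_1,\ldots,d_c$, where $\sum(d_i-1)\geq4$. Then $(X,p)$ is
homeomorphic to a Gorenstein singularity of smaller geometric genus.

On the link of a hypersurface singularity of multiplicity at least $5$, neither $p_g$
nor the Hilbert--Samuel function is constant among the Gorenstein structures.}

\medskip\noindent
For $p_g$ the bound $5$ is sharp: the link of a superisolated singularity of degree
$d$ determines $p_g$ of a Gorenstein germ exactly when $d\leq4$, see (5.3).

\pt{{\bf Examples.}} The non-elliptic links $\Sigma(3,4,7)$, $\Sigma(2,7,9)$,
$\Sigma(3,4,11)$, $\Sigma(2,5,19)$ force a Gorenstein singularity to have
$p_g=3,4,5,6$ respectively. On the other hand $x^2+y^7+z^{11}=0$, which has $p_g=5$,
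is homeomorphic to a Gorenstein germ with $p_g<5$.

\medskip

Theorem C is proved in section 3, Theorem D and Corollary E in section 4, and Theorems
A and B in section 5. The graded ring of section 2 is that of Tomari and Watanabe
\cite{TW}, and the cycles $x(j)$ are taken from \cite{N2}. Lowering $p_g$ by
regluing a resolution goes back to Laufer \cite{La}; the point here is to do it
without losing the Gorenstein form. Our regluing is a two-dimensional Schiffer
variation. The form $df\wedge dg$ plays the part of the Gaussian map in the
deformation theory of theta characteristics \cite{Ha,Na}.

Two problems are not solved here. We have no combinatorial criterion for arbitrary
graphs. Nor do we decide whether two {\em hypersurface} singularities with the same
rational homology sphere link must have the same $p_g$, a question suggested by the
introduction of \cite{N1} (see \cite{NS}).

\heading{2.\ Preliminaries.}

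We write $m_{A_i}(D)$ for the coefficient of $A_i$ in a cycle $D$, and
$\chi(D)=-D(D-\zk)/2$. A graph is numerically Gorenstein if $\zk$ is integral. The
germ is Gorenstein if $M$ carries a meromorphic 2-form $\omega$ with divisor $-\zk$.
A graph is rational if $\chi(D)\geq1$ for all $D>0$ \cite{Ar}, and elliptic if
$\min_{D>0}\chi(D)=0$.

\pt{2.1.} Choose $D\geq0$ with $DA_i\leq0$ for all $i$, so large that
$Z:=\zk+D\geq A$. By the Grauert--Riemenschneider vanishing theorem
$H^1(\co(-Z))=0$. Therefore
$$p_g=h^1(\co_Z)=h^0(\co_Z)-\chi(Z).$$
The same cycle $Z$ serves for all analytic structures with the given graph.

\pt{2.2.\ {\bf The residue theorem.}} Let $(t,u)$ be coordinates on a bidisc
$\{|t|<\epsilon,\ |u|<4\}$ in $M$, in which $A$ is given by $t=0$. Let $T$ be the torus
$\{|t|=\epsilon/2,\ |u|=2\}$. A section $\eta$ of $\omega_Z=\Omega^2_M(Z)/\Omega^2_M$
over the annulus $\{t=0,\ 1<|u|<3\}$ has a well-defined integral over $T$. Up to a
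constant factor, this integral is the trace of the \v Cech class of $\eta$ in
$H^1(\omega_Z)$; see \cite[Chapter II]{BPV}. Consequently
$$\int_T\eta=0\quad\mbox{if $\eta$ extends over the disc $|u|<3$, or over
$A\setminus\{|u|\leq1\}$.}$$

\pt{2.3.\ {\bf The graded ring.}} In the rest of this section $(X,p)$ is Gorenstein.
Fix a component $A_0$. Let $\sigma:M\to Y$ contract all the other components, and put
$E=\sigma(A_0)$ and $a=m_{A_0}(\zk)-1$. The form $\omega$ identifies the dualizing
sheaf $\omega_Y$ with the reflexive sheaf $\co_Y(-(a+1)E)$. For integers $i\leq j$ set
$$\cg_{i,j}=\co_Y(-iE)/\co_Y(-jE),\qquad \cg_j=\cg_{j,j+1},\qquad R_j=H^0(\cg_j).$$
Each $\cg_j$ is a torsion free $\co_E$-module of rank one, and $\cg_0=\co_E$. Hence
$R=\oplus R_j$ is a graded domain with $R_0=\C$. Moreover $R_j=0$ for $j<0$, because a
suitable power of an element of $R_j$ is a section of a line bundle of negative
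degree on $E$.

Reflexive sheaves on a normal surface are Cohen--Macaulay. Applying
${\cal H}om(\,\cdot\,,\omega_Y)$ to the sequence which defines $\cg_{i,j}$, we get
${\cal E}xt^1(\cg_{i,j},\omega_Y)=\cg_{a+1-j,\,a+1-i}$. So Serre duality gives natural
isomorphisms
$$(2.4)\hspace{3cm} H^1(\cg_{i,j})^*=H^0(\cg_{a+1-j,\,a+1-i}).\hspace{3cm}$$
In particular the multiplication $R_{a-j}\times H^1(\cg_j)\to H^1(\cg_a)=\C$ is a
perfect pairing, and $H^1(\cg_j)=0$ for $j>a$.

\pt{2.5.\ {\bf Almost rational graphs.}} Assume that the graph is almost rational with
respect to $A_0$. For $j\geq0$ let $x(j)$ be the smallest effective cycle with
$m_{A_0}(x(j))=j$ and $x(j)A_i\leq0$ for all $i\neq0$. Define
$$N_j=\chi(x(j+1))-\chi(x(j))-1,$$
and let $h_j$, $\tau$, $P$ be as in the introduction. These numbers depend only on the
graph and on $A_0$.

\pt{2.6.\ {\bf Lemma.}} {\em In this situation $Y$ has rational singularities,
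$E\simeq{\bf P}^1$, and $\cg_j$ has degree $N_j$. Hence $\dim R_j=h_j$ for $j\geq0$.}

\smallskip\noindent{\em Proof.}
The configurations contracted by $\sigma$ are subgraphs of a rational graph, so they
are rational. By the minimality of $x(j)$ one has $\sigma_*\co(-x(j))=\co_Y(-jE)$.
Also $R^1\sigma_*\co(-x(j))=0$, since this bundle has non-negative degree on the
contracted curves \cite[(12.1)]{Li}. It follows that $\chi(\cg_{0,j})=\chi(x(j))$,
so $\chi(\cg_j)=N_j+1$.

Write $x(1)=A_0+D$. Neither $D$ nor $\chi(x(1))=1+\chi(D)-A_0D$ changes when $A_0^2$
is lowered. Thus $\chi(\co_E)=\chi(x(1))\geq1$ by Artin's criterion. Since $E$ is
reduced and irreducible, it is a smooth rational curve. \ $\Box$

\pt{2.7.\ {\bf Star-shaped graphs.}} A star-shaped tree of rational curves is the graph
of a weighted homogeneous singularity $X_0$. For $X_0$ and the central curve, the ring
$R$ is the coordinate ring, hence it is normal. By \cite{Pi}, $N_j$ is given by the
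formula of the introduction and $p_g(X_0)=\sum_{j\geq0}h^1(\cg_j)$. If the graph is
numerically Gorenstein, then $X_0$ is Gorenstein by Watanabe's criterion \cite{Wa},
the central curve being rational. In that case $p_g(X_0)=P$ by (2.4).

For any other germ with a star-shaped graph, $R$ is again the coordinate ring of a
weighted homogeneous singularity with the same graph \cite[\S6]{TW}.

\heading{3.\ Lifting of sections.}

The geometric genus falls short of $P$ when some element of $R$ is not the initial
form of a function. We show that the first obstruction to lifting is a derivation,
and that the Gorenstein form makes it vanish in one critical degree.

\pt{3.1.\ {\bf Proposition.}} {\em In the situation of (2.3), let $f\in R_\tau$ be a
non-zero element of the smallest positive degree. Assume that $R_j\subset\C[f]$ for all
$j<a-\tau$. Then, for all $i\geq0$ and $r\geq1$, the connecting map
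$$\delta_r:H^0(\cg_{i,i+r})\to H^1(\cg_{i+r})$$
of the sequence $0\to\cg_{i+r}\to\cg_{i,i+r+1}\to\cg_{i,i+r}\to0$ is zero.}

\smallskip\noindent{\em Proof.}
We use induction on $r$. Assume that $\delta_{r'}=0$ for all $r'<r$ and all $i\geq0$.

\smallskip\noindent{\em Step 1.}
By the inductive assumption $H^0(\cg_{i,i+r})\to R_i$ is onto. Its kernel is
$H^0(\cg_{i+1,i+r})$. An element of this kernel lifts to $H^0(\cg_{i+1,i+r+1})$, again
by the inductive assumption (if $r=1$ the kernel is zero). So $\delta_r$ vanishes on
the kernel, and induces maps
$$\delta:R_i\to H^1(\cg_{i+r})\qquad(i\geq0).$$

\smallskip\noindent{\em Step 2.}
Represent $s\in R_i$ by local sections $s_\mu$ of $\co_Y(-iE)$ whose differences lie
in $\co_Y(-(i+r)E)$. Then $\delta(s)$ is the class of the cocycle $s_\mu-s_\nu$. Choose
$s'_\mu$ in the same way for $s'\in R_j$. The identity
$s_\mu s'_\mu-s_\nu s'_\nu=s_\mu(s'_\mu-s'_\nu)+s'_\nu(s_\mu-s_\nu)$ gives
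$$\delta(ss')=s\,\delta(s')+s'\,\delta(s).$$

\smallskip\noindent{\em Step 3.}
If $r\leq a$, then $\delta$ vanishes on $R_{a-r}$. Indeed, its image is the kernel of
$H^1(\cg_a)\to H^1(\cg_{a-r,a+1})$. By (2.4) the dual of this map is the restriction
$H^0(\cg_{0,r+1})\to H^0(\co_E)=\C$, which is onto.

\smallskip\noindent{\em Step 4.}
Let $s\in R_i$ and $j=a-r-i$. By (2.4) it is enough to prove that $s'\delta(s)=0$ for
every $s'\in R_j$. This is clear if $j<0$. It is also clear if $i=0$, since
$\delta(1)=0$. If $j=0$ it follows from Step 3.

In the remaining case we may assume $s,s'\neq0$, so that $i,j\geq\tau$. As $i+j<a$,
both $i$ and $j$ are smaller than $a-\tau$. Hence, up to scalars, $s=f^k$ and $s'=f^l$
with $k,l\geq1$. Now Steps 2 and 3 give
$$f^l\,\delta(f^k)=k\,f^{k+l-1}\delta(f)=\frac{k}{k+l}\,\delta(f^{k+l})=0.
\qquad\Box$$

\pt{3.2.\ {\bf Proof of Theorem C.}} Since $R$ is a domain and $\dim R_j=h_j$,
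condition $(*)$ is exactly the hypothesis of (3.1). Taking $i=0$ there, we obtain
$h^1(\cg_{0,n})=\sum_{0\leq j<n}h^1(\cg_j)$ for every $n$. The singularities of $Y$ are
rational. So the theorem on formal functions and (2.4) give
$$p_g=h^1(\co_Y)=\sum_{j\geq0}h^1(\cg_j)=\sum_{j=0}^a\dim R_j=P.\qquad\Box$$

The proof shows more. Every element of $R_j$ lifts to all orders, hence it is the
initial form along $A_0$ of a function on $(X,p)$. In other words, {\em $R$ is the
graded ring of $\co_{X,p}$ with respect to the order of vanishing along $A_0$.}

\pt{3.3.\ {\bf Elliptic singularities.}} Let $(X,p)$ be elliptic and Gorenstein, with
rational homology sphere link. Its graph is almost rational \cite[\S8]{N2}. We claim
that $R_j\subset\C[f]$ for all $j\leq a$. Then $(*)$ holds, and so $p_g$ is
topological, as was proved in \cite{N1}.

Take a homogeneous basis of $\oplus_{j\leq a}R_j$, with degrees
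$0=j_0<j_1\leq\cdots\leq j_m$. We may assume $m\geq1$; then $j_1=\tau$. Put
$n=a-j_{m-1}+1$. By (2.4) and the proof of (2.6),
$$0\leq\chi(x(n))=\#\{l: j_l<n\}-\#\{l: a-j_l<n\}.$$
The second set contains $m-1$ and $m$. Hence $j_1<n$, that is, $\tau+j_{m-1}\leq a$.
Multiplication by $f$ therefore maps the span of the first $m$ basis elements
injectively into $\oplus_{0<j\leq a}R_j$. The latter space has dimension $m$, so the
map is onto. Thus every homogeneous element of degree $0<j\leq a$ is divisible by $f$,
and the claim follows by induction on $j$.

\heading{4.\ Regluing with the Gorenstein form preserved.}

In (4.1) and (4.2) we prove Theorem D. Put
$$m=m_{A_0}(\zk),\quad b={\rm ord}_{A_0}(df\wedge dg),\quad k=m-2-b\geq0,\quad
n=m+b>0.$$

\pt{4.1.\ {\bf The family.}} Take coordinates $(t,u)$ centered at a general point of
$A_0$, with $A=\{t=0\}$. Then $\omega=t^{-m}\varphi\,dt\wedge du$ for a unit
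$\varphi$. After replacing $u$ by $\int_0^u\varphi\,du$ we have
$$\omega=t^{-m}\,dt\wedge du,\qquad df\wedge dg=t^b\,\psi(t,u)\,dt\wedge du,\qquad
\psi(0,0)\neq0.$$
Multiplying $u$ and $\omega$ by a constant, we may assume that the chart contains
$\{|t|<\epsilon,\ |u|<4\}$. On $W=\{|t|<\epsilon,\ 1<|u|<3\}$ define, for small
$\lambda\in\C$,
$$\Phi_\lambda(t,u)=\big(t\,\rho^{-1/n},\ u\,\rho^{(b+1)/n}\big),\qquad
\rho=1+\lambda\,t^ku^{-2}.$$
This is an open embedding close to the identity, and it preserves $\{t=0\}$.

We check that $\Phi_\lambda^*\omega=\omega$. Write
$\omega=t^{1-m}u\cdot d\log t\wedge d\log u$. Under $\Phi_\lambda$ the first factor is
multiplied by $\rho^{(m-1+b+1)/n}=\rho$. Since
$d\log\rho=\frac{\rho-1}{\rho}(k\,d\log t-2\,d\log u)$, the second factor is multiplied
by
$$1-\frac{k+2(b+1)}{n}\cdot\frac{\rho-1}{\rho}=1-\frac{\rho-1}{\rho}=\frac1\rho.$$

Remove the part $\{|u|\leq1\}$ from a thin neighbourhood of $A$, and call the rest
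$M_1$. Let $M_2\subset\C^2$ be a thin neighbourhood of the open disc in $\{t=0\}$
bounded by $\Phi_\lambda(\{t=0,\ |u|=3\})$. Glue $M_1$ to $M_2$ by $\Phi_\lambda$. The
result is the germ of a smooth surface $M_\lambda$ along a compact curve $A_\lambda$.
These form a holomorphic family over a small disc, with $M_0=M$, so they all have the
same graph.

The form $\omega$ on $M_1$ and the form $t^{-m}dt\wedge du$ on $M_2$ glue to a form
with divisor $-\zk$. Hence the contraction of $A_\lambda$, which exists by Grauert's
criterion, is a Gorenstein singularity $X_\lambda$.

\pt{4.2.\ {\bf The genus drops.}} Let $Z\geq\zk$ be as in (2.1), and let $Z_\lambda$ be
the corresponding cycle on $M_\lambda$. The $Z_\lambda$ form a proper family which is
locally a product, hence flat. So $h^0(\co_{Z_\lambda})$ is upper semicontinuous. By
(2.1), it remains to show that it is not constant near $\lambda=0$.

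Suppose that it is constant. By Grauert's base change theorem, the section $f$ of
$\co_Z$ extends over the family. Thus there are sections $F_1(\lambda)$ on $M_1$ and
$F_2(\lambda)$ on $M_2$, holomorphic in $\lambda$, with $F_1(0)=F_2(0)=f$ and
$$F_1(\lambda)\equiv F_2(\lambda)\circ\Phi_\lambda \pmod{t^z},\qquad z=m_{A_0}(Z).$$
Differentiating at $\lambda=0$ we get $\dot F_1-\dot F_2\equiv\xi(f)$ modulo $t^z$,
where
$$\xi=\frac1n\,t^ku^{-2}\big(-t\,\partial_t+(b+1)\,u\,\partial_u\big).$$
Since $Z\geq\zk$, the form $g\omega$ defines a global section of $\omega_Z$. Apply
(2.2) to $\dot F_1\,g\omega$ and to $\dot F_2\,g\omega$. It follows that
$$(4.3)\hspace{4cm}\int_T\xi(f)\,g\,\omega=0.\hspace{5cm}$$

On the other hand, put $H=t^{-b-1}u^{-1}$. Using $k-m=-b-2$ one finds
$\iota_\xi\omega=\frac1n\,dH$. Therefore
$$n\,\xi(f)\,g\,\omega=g\,df\wedge dH=-H\,df\wedge dg-d(gH\,df),$$
and by Stokes' theorem
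$$n\int_T\xi(f)\,g\,\omega=-\int_T\psi(t,u)\,\frac{dt\wedge du}{tu}
=\pm(2\pi i)^2\,\psi(0,0)\neq0.$$
This contradicts (4.3), and Theorem D is proved. \ $\Box$

\pt{4.4.\ {\bf Proof of Corollary E.}} Let $X\subset\C^{c+2}$ be given by
$G_1=\cdots=G_c=0$. Take a good resolution which dominates the blow-up of the maximal
ideal, and a component $A_0$ on which the induced map to ${\bf P}^{c+1}$ is not
constant. Let $e$ be the order of the maximal ideal along $A_0$. In general linear
coordinates, $x_1$ and $x_2$ have order $e$, and $x_2/x_1$ is not constant on $A_0$.
Hence
$$dx_1\wedge dx_2=x_1\,dx_1\wedge d(x_2/x_1)$$
has order $b=2e-1$. We may take $\omega=dx_1\wedge dx_2/J$, where
$J=\det(\partial G_i/\partial x_j)_{j\geq3}$. The order of $J$ is at least
$e\sum(d_i-1)\geq4e$. Thus
$$m_{A_0}(\zk)\geq4e-b=b+2,$$
and Theorem D applies.

Now let $(X,p)$ be a hypersurface of multiplicity $d\geq5$. Among the Gorenstein
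singularities with its link, choose one with the smallest $p_g$. By the first part,
this germ is not a hypersurface of multiplicity $d$. So it differs from $(X,p)$ in
embedding dimension or in multiplicity, and hence in the Hilbert--Samuel function.
\ $\Box$

\heading{5.\ Seifert links.}

\noindent 5.1.\ {\bf Proof of Theorem A.}\ If $(*)$ holds, apply Theorem C. Assume that
it fails. Consider the weighted homogeneous Gorenstein singularity $X_0$ of (2.7), for
which $p_g=P$, and choose $0\neq f\in R_\tau$. There are $j$ with $0<j<a-\tau$, and
$g\in R_j$, such that $g\notin\C[f]$.

We claim that $g^\tau/f^j$ is not constant. Suppose that it is. Write
$d=\gcd(\tau,j)=\mu\tau+\nu j$ with integers $\mu,\nu$, and put $s=f^\mu g^\nu$. Then
$s^\tau$ is a constant multiple of $f^d$. Since $R$ is normal, $s\in R_d$. The
minimality of $\tau$ forces $d=\tau$. But then $g/f^{j/\tau}$ is constant, contrary to
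the choice of $g$.

Near a general point of $A_0$ take coordinates adapted to the $\C^*$-action, so that
$f=t^\tau f_0(u)$ and $g=t^jg_0(u)$. Then
$$df\wedge dg=t^{\tau+j-1}\,(\tau f_0g_0'-jf_0'g_0)\,dt\wedge du.$$
By the claim, the expression in parentheses is not identically zero. So $df\wedge dg$
has order $\tau+j-1<a-1=m_{A_0}(\zk)-2$ along $A_0$. Theorem D provides a Gorenstein
singularity with graph $\Gamma$ and $p_g<P$. \ $\Box$

\pt{5.2.\ {\bf Proof of Theorem B.}} Let $2\leq\alpha_1<\cdots<\alpha_n$ be pairwise
coprime, and put $\alpha=\prod\alpha_i$. Here $X_0$ is a Brieskorn complete
intersection (see \cite{NW}). Its coordinates $x_i$ have degrees $\alpha/\alpha_i$, its
$n-2$ equations have degree $\alpha$, and
$$a=\alpha\Big(n-2-\sum_i1/\alpha_i\Big).$$
We have $f=x_n$, and the smallest degree of an element outside $\C[f]$ is that of
$x_{n-1}$. So $(*)$ says that $\alpha/\alpha_{n-1}\geq a-\alpha/\alpha_n$, that is,
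$$\sum_{i\leq n-2}\frac1{\alpha_i}+\frac2{\alpha_{n-1}}+\frac2{\alpha_n}\geq n-2.$$
For $n\geq4$ the left side is at most $\frac{n-2}2+\frac25+\frac27<n-2$. For $n=3$
write $q=\alpha_2$ and $r=\alpha_3$.

\begin{itemize}
\item If $\alpha_1=2$, the condition is $1/q+1/r\geq1/4$. Its solutions are $q=3$ with
any $r$; $q=5$ with $r\leq19$; and $(q,r)=(7,9)$.
\item If $\alpha_1=3$, it is $1/q+1/r\geq1/3$. Its solutions are $q=4$ with $r\leq11$,
and $(q,r)=(5,7)$.
\item If $\alpha_1\geq4$, it requires $1/q+1/r\geq3/8$. This is impossible, since
$1/5+1/6<3/8$.
\end{itemize}

\noindent
Together with the coprimality of the $\alpha_i$, this gives the list.

Let $(X,p)$ be Gorenstein with one of these links. A star-shaped graph with three legs
and rational central curve has only one weighted homogeneous structure. So, by (2.7)
and (3.2), the graded ring of $\co_{X,p}$ is
$\C[x_1,x_2,x_3]/(x_1^{\alpha_1}+x_2^{\alpha_2}+x_3^{\alpha_3})$. Lifts of the three
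generators generate the maximal ideal, and the equation relating them is the
Brieskorn polynomial plus terms of higher weight. Such terms have ordinary degree
greater than $\alpha_1$. Hence $(X,p)$ is a hypersurface of multiplicity $\alpha_1$.
\ $\Box$

\pt{5.3.\ {\bf Examples.}} Suppose that on the minimal resolution $\zk=2C$, where $C$ is
the reduced exceptional curve. This is a property of the link. For a Gorenstein germ
$\co_C(-C)=\omega_C$. Since $\chi(\zk)=0$, we get
$$p_g=h^1(\co_{2C})=h^0(\co_{2C})=1+h^0(\omega_C)=2-\chi(C),$$
which is topological.

(a)\ Let $C$ be a rational curve whose only singularity is a cusp with one Puiseux pair
and delta invariant $\delta\geq2$, and let $C^2=2-2\delta$. Then $\zk=2C$, and the
minimal good graph is star-shaped. By Theorem A it satisfies $(*)$. As
$\chi(C)=1-\delta$, the graphs which satisfy $(*)$ have unbounded arithmetic genus.

(b)\ A superisolated singularity of degree $d$ has multiplicity $d$ and $\zk=(d-2)C$.
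Every Gorenstein germ with its link has $p_g=0,1,4$ for $d=2,3,4$ respectively. For
$d\geq5$, Corollary E shows that $p_g$ is not determined by the link.

\end{document}
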